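\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\msmall}{m^{\mathrm{small}}}
\newcommand{\mlarge}{m^{\mathrm{large}}}

\title{Short proofs of bounds for spectral projectors on generic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral projectors, generic tori, Weyl sums, lattice points in thin shells}

\begin{document}

\begin{abstract}
We give short proofs of the bounds of Germain and Rydin Myerson for spectral projectors on generic tori, rectangular or not. Their $L^2\to L^p$ theorem is obtained without major and minor arcs. Their $L^1\to L^\infty$ theorem is obtained, in a stronger form, without counting matrices according to their subdeterminants.
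\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Spectral projectors on compact manifolds}

Let $\Delta$ be the Laplacian of a compact Riemannian manifold of dimension $d\ge2$. Fix a cutoff $\chi$ supported in $[-1,1]$, with $0\le\chi\le1$. For $0<\delta\le1\le\lambda$, one would like to know the $L^2\to L^p$ norm of
\[
P_{\lambda,\delta}=\chi\Big(\frac{\sqrt{-\Delta}-\lambda}{\delta}\Big).
\]
The relevant exponents are
\[
p_{ST}=\frac{2(d+1)}{d-1},\qquad \sigma(p)=d-1-\frac{2d}{p}.
\]
Windows of unit width are covered by a theorem of Sogge~\cite{Sogge}: on any compact manifold without boundary,
\begin{equation}\label{sogge}
\big\|\one_{[\lambda-1,\lambda+1]}(\sqrt{-\Delta})\big\|_{L^2\to L^p}^2\lesssim\lambda^{\sigma(p)}\qquad\text{if }p_{ST}\le p\le\infty.
\end{equation}
For thinner windows the answer depends on the manifold; see the survey~\cite{Germain}.

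\subsection{The case of tori}

\subsubsection{Generic tori}

A flat torus can be described as $\T^d=\R^d/\Z^d$ together with a positive definite form $\Q(k)=k\cdot Bk$, where $B=(\beta_{ij})$ is symmetric. The operator $\sqrt{-\Delta}$ then has symbol $\sqrt{\Q(k)}$, and the symbol of $P_{\lambda,\delta}$ is supported in
\[
S_{\lambda,\delta}=\{k\in\Z^d:|\sqrt{\Q(k)}-\lambda|\le\delta\}.
\]
The torus is rectangular if $B$ is diagonal. We will only ever average over the diagonal $\beta=(\beta_{11},\dots,\beta_{dd})$.

\begin{df}\label{defgeneric}
A property holds for \emph{generic} $\Q$ if it holds for all positive definite $B$ outside a Borel set $E$ of the following kind: for every choice of the off-diagonal entries, the set of $\beta\in\R^d$ such that $B\in E$ has Lebesgue measure zero.
\end{df}

Such a property holds for almost every rectangular torus (take the off-diagonal entries to be zero) and for almost every torus (by Fubini's theorem). Thus Definition~\ref{defgeneric} covers all the notions of genericity used in~\cite{GRM}.

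\subsubsection{The conjecture}

Germain and Rydin Myerson~\cite{GRM} conjectured that, on almost every torus and almost every rectangular torus,
\begin{equation}\label{conj}
\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim 1+(\lambda\delta)^{\frac{d-1}{2}(\frac12-\frac1p)}+\lambda^{\frac{d-1}{2}-\frac dp}\delta^{1/2}\qquad\text{if }\delta>\lambda^{1-d+\epsilon}.
\end{equation}
They proved two theorems in this direction, one by harmonic analysis and one by counting. We reprove both in full.

\subsubsection{Earlier work for $p=\infty$}

In this case the problem is to bound $\#S_{\lambda,\delta}$. For almost every diagonal form with $d\ge4$, Jarn\'ik~\cite{Jarnik} obtained the error term $O(\lambda^{d/2+\epsilon})$ for the number of lattice points in the ellipsoid $\{\Q\le\lambda^2\}$. Averages over the coefficients of $\Q$ are also the basis of the work of Sarnak~\cite{Sarnak} and VanderKam~\cite{VanderKam} on eigenvalue correlations. For very thin shells, the best bounds we know that are uniform in $\lambda$ are those of~\cite{GRM}.

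\subsubsection{Earlier work for $p<\infty$}

The study of $L^p$ norms of toral eigenfunctions in high dimensions goes back to Bourgain~\cite{Bourgain}, and its main tool is now the decoupling theorem of Bourgain and Demeter~\cite{BD}. Projectors on arbitrary tori are treated in~\cite{GM}. Later progress~\cite{DG,GMP,Pezzi1,Pezzi2} concerns low dimensions, the exponent $p_{ST}$, or the square torus, and does not exploit genericity. We know of no proof of the theorems of~\cite{GRM} other than the original ones.

\subsection{The result through harmonic analysis}

The second assertion below is \cite[Theorem 1.2]{GRM}.

\begin{thm}\label{thmA}
For generic $\Q$, all $p_{ST}\le p\le\infty$, all $\epsilon>0$ and all $0<\delta\le1\le\lambda$,
\begin{equation}\label{master}
\|P_{\lambda,\delta}\|_{L^2\to L^p}^2\lesssim\delta\lambda^{\sigma(p)}+(\lambda/\delta)^{\epsilon}(1+\lambda\delta)^{\frac2p}\lambda^{\frac d2(1-\frac{p_{ST}}{p})}.
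\end{equation}
Consequently $\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim\lambda^{\frac{d-1}{2}-\frac dp}\delta^{1/2}$, in agreement with~\eqref{conj}, if $p>p_{ST}$ and one of the following holds:
\begin{align}
&\delta>\max\Big(\lambda^{-1},\,\lambda^{\frac{p}{p-2}\left[1-\frac d2+\frac1p\frac{d^2-d-2}{d-1}\right]+\epsilon}\Big),\label{range1}\\
&\lambda^{1-\frac d2+\frac1p\frac{d(d-3)}{d-1}+\epsilon}<\delta<\lambda^{-1}.\label{range2}
\end{align}
\end{thm}

We keep the plan of~\cite{GRM}. The projector is written through the Schr\"odinger group, short times are handled by~\eqref{sogge}, and long times by interpolating between decoupling and a bound for Weyl sums. Sogge's theorem and decoupling, which hold on every torus, are the only deep results quoted, here as there.

The simplification concerns the Weyl sums, where genericity enters. In~\cite{GRM} two separate arguments are needed. Rectangular tori are treated by major and minor arcs, and general tori by Weyl differencing and an average over a row of $B$, following Collot and Germain~\cite{CG}. We observe that the $i$-th factor produced by differencing involves only one diagonal entry, namely $\beta_{ii}$. The average over the diagonal therefore factors, and a single computation (Lemma~\ref{weyl}) covers all cases with no rational approximation. Combining Gaussian weights with differencing and Poisson summation is a known device; see G\"otze~\cite{Gotze}.

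\subsection{The elementary result for $p=\infty$}

For very thin shells we prove the following estimate.

\begin{thm}\label{thmB}
For generic $\Q$, all integers $1\le r\le d-1$, all $\epsilon>0$ and all $0<\delta\le1\le\lambda$,
\begin{equation}\label{count}
\|P_{\lambda,\delta}\|_{L^1\to L^\infty}\le\#S_{\lambda,\delta}\lesssim\lambda^{r-1}+\big[\lambda^{d+\epsilon}(\delta\lambda^{d-1})^r\big]^{\frac1{r+1}}.
\end{equation}
\end{thm}

It implies the following statement, which contains Theorems 1.3 and 6.1 of~\cite{GRM}.

\begin{cor}\label{corC}
For generic $\Q$, all $\epsilon>0$ and all $0<\delta\le1\le\lambda$, the following hold.
\begin{itemize}
\item[(i)] If $\delta<\lambda^{1-2d-\epsilon}$, then $\|P_{\lambda,\delta}\|_{L^1\to L^\infty}\lesssim1$.
\item[(ii)] For every integer $b\ge1$,
\[
\|P_{\lambda,\delta}\|_{L^1\to L^\infty}\lesssim\delta^{-1/b}\lambda^\epsilon\Big[\max_{0\le s\le\min(b,d+1)}\delta^{s}\lambda^{-s^2+(b+d)s+1-b}\Big]^{1/b},
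\]
where $s$ runs over integers.
\item[(iii)] If $a\ge1$ is an integer and $\delta\ge\lambda^{-a}$, then
\[
\|P_{\lambda,\delta}\|_{L^1\to L^\infty}\lesssim
\begin{cases}
\delta^{1-\frac1{d+1-a}}\lambda^{d-1+\frac1{d+1-a}+\epsilon}&(a<d),\\
\delta^{1-\frac{a+1}{d+1+a}}\lambda^{d-1+\frac{a+1}{d+1+a}+\epsilon}&(a\ge d).
\end{cases}
\]
\end{itemize}
\end{cor}

Theorem~\ref{thmB} is strictly stronger. For instance, if $d=2$ and $\delta=\lambda^{-2}$ it gives $\lambda^{1/2+\epsilon}$, while the best choice of $b$ in (ii) gives $\lambda^{2/3+\epsilon}$.

As in~\cite{GRM}, we count tuples of points in a common shell on average over $\beta$, using that $\Q(k)$ is affine in $\beta$ with gradient $(k_1^2,\dots,k_d^2)$. The proof in~\cite{GRM} estimates a full moment of $\#S_{\lambda,\delta}$, so it must account for tuples whose gradients are nearly affinely dependent. This leads to a count of matrices with subdeterminants of prescribed sizes, and then to a maximization over all those sizes.

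Our point is that such tuples never need to be counted. If a shell contains many more than $\lambda^{r-1}$ points, a greedy selection shows that a positive proportion of its $(r+1)$-tuples are nondegenerate. The average number of nondegenerate tuples is then bounded by summing over one point at a time. Greedy selection of points in general position is standard in combinatorial geometry. In the present setting it reduces Sections 5 and 6 of~\cite{GRM} to one use of Cramer's rule and one of Gram--Schmidt.

\section{Notations}

We write $e(z)=e^{2\pi iz}$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. A dyadic number is an element of $2^{\Z}$, and $\mes$ is Lebesgue measure. Constants implied by $\lesssim$ and $\sim$ may depend on $d,p,b,\epsilon$ and on $\Q$, except that they are independent of $\Q$ wherever we average over $\beta$.

In such averages the off-diagonal entries of $B$ are fixed, and $\beta$ ranges over an arbitrary unit cube $\Omega=I_1\times\dots\times I_d\subset\R^d$. Positivity of $B$ plays no role there. Countably many generic properties hold simultaneously for generic $\Q$, so we may treat each $\epsilon\in\{1,\frac12,\frac13,\dots\}$ and each $r$ separately.

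For a summable $a:\Z^d\to\mathbb C$, let $a(D)$ be the Fourier multiplier on $\T^d$ with symbol $a$. For $2\le p\le\infty$, set
\[
M_p(a)=\|a(D)\|_{L^{p'}\to L^p}.
\]
Then $M_\infty(a)=\sup_x|\sum_ka(k)e(k\cdot x)|$, and $\|a(D)\|^2_{L^2\to L^p}=M_p(|a|^2)$ by $TT^*$. Moreover,
\begin{equation}\label{dom}
|a|\le\sum_jb_j,\quad b_j\ge0\qquad\Longrightarrow\qquad M_p(a)\le\sum_jM_p(b_j).
\end{equation}
Indeed, by Parseval and Cauchy--Schwarz, trigonometric polynomials $f,g$ satisfy
\[
|\langle a(D)f,g\rangle|\le\sum_j\langle b_j(D)f,f\rangle^{1/2}\langle b_j(D)g,g\rangle^{1/2}\le\sum_jM_p(b_j)\|f\|_{p'}\|g\|_{p'}.
\]

\section{A bound on Weyl sums}

For $N\ge2$, let
\[
K_N(t,x)=\sum_{k\in\Z^d}e^{-\pi|k|^2/N^2}e(t\Q(k)+k\cdot x).
\]

\begin{lem}[Square root cancellation]\label{weyl}
Uniformly for $|t|\ge1/N$,
\begin{equation}\label{meansquare}
\int_\Omega\|K_N(t,\cdot)\|_{\infty}^2\,d\beta\lesssim(N\log N)^d.
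\end{equation}
Consequently, for generic $\Q$, all $\epsilon>0$ and all dyadic $N\ge2$,
\begin{equation}\label{weylgeneric}
J_N:=\int_{|t|\ge1/N}\|K_N(t,\cdot)\|_\infty\frac{dt}{|t|^{1+\epsilon}}\lesssim N^{\frac d2+2\epsilon}.
\end{equation}
\end{lem}

\begin{proof}
By Poisson summation, for all $c,\theta\in\R$,
\[
\Big|\sum_{l\in\Z}e^{-2\pi(l+c)^2/N^2}e(l\theta)\Big|\le F(\theta):=\frac N{\sqrt2}\sum_{j\in\Z}e^{-\pi N^2(j-\theta)^2/2}.
\]
The function $F$ has period $1$ and mean $1$, and $F\lesssim N$. Expand $|K_N|^2$ as a sum over pairs $(k+h,k)$, and use
\[
|k+h|^2+|k|^2=\tfrac12|h|^2+2|k+\tfrac h2|^2,\qquad\Q(k+h)-\Q(k)=\Q(h)+2k\cdot Bh.
\]
For fixed $h$ the sum over $k$ factors, so that
\[
\|K_N(t,\cdot)\|_\infty^2\le\sum_{h\in\Z^d}\prod_{i=1}^de^{-\pi h_i^2/(2N^2)}F\big(2t(Bh)_i\big).
\]
Here $(Bh)_i$ is $\beta_{ii}h_i$ plus a quantity independent of $\beta$. If $h_i\ne0$, the argument of the $i$-th factor sweeps out an interval of length $2|th_i|$ as $\beta_{ii}$ runs over $I_i$. Hence
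\[
\int_{I_i}F\big(2t(Bh)_i\big)\,d\beta_{ii}\le1+\frac1{2|th_i|}\le1+\frac N{|h_i|}.
\]
If $h_i=0$, this integral is $O(N)$. The left side of~\eqref{meansquare} is therefore
\[
\lesssim\Big(\sum_{l\in\Z}e^{-\pi l^2/(2N^2)}\Big(1+\frac N{1+|l|}\Big)\Big)^d\lesssim(N\log N)^d.
\]
By Cauchy--Schwarz, $\int_\Omega J_N\,d\beta\lesssim N^{\epsilon}(N\log N)^{d/2}$. Applying Lemma~\ref{summation} to the functions $N^{-d/2-2\epsilon}J_N$ gives~\eqref{weylgeneric}.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}

In this section $q=p_{ST}$, so that $\sigma(q)=\frac2q$ and $\frac12-\frac1q=\frac1{d+1}$. We quote the decoupling theorem for the ellipsoid $\Sigma=\{\Q=1\}$.

\begin{thm}[{Bourgain--Demeter \cite[Theorem 1.1]{BD}}]\label{decoupling}
For $0<\kappa<1$, cover the $\kappa$-neighbourhood of $\Sigma$ by the standard boundedly overlapping caps $\theta$, each lying in a box with $d-1$ sides $O(\kappa^{1/2})$ and one side $O(\kappa)$. If $\widehat G$ is supported in this neighbourhood and $\widehat{G_\theta}=\one_\theta\widehat G$, then for all $\epsilon>0$
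\[
\|G\|_{L^q(\R^d)}\lesssim\kappa^{-\epsilon}\Big(\sum_\theta\|G_\theta\|_{L^q(\R^d)}^2\Big)^{1/2}.
\]
\end{thm}

The following consequence comes from~\cite{GM}; we include the deduction for completeness.

\begin{lem}\label{critical}
For every positive definite $\Q$, all $\lambda\ge1$ and all $0<\delta\le4$, we have $M_q(\one_{S_{\lambda,\delta}})\lesssim\lambda^\epsilon(1+\lambda\delta)^{2/q}$.
\end{lem}

\begin{proof}
We may assume that $\lambda$ is large and, by~\eqref{dom}, that $\delta\ge\lambda^{-1}$. Let $f$ have frequencies in $S=S_{\lambda,\delta}$. Take $\kappa\sim\delta/\lambda$ such that $\lambda^{-1}S$ lies within $\kappa/2$ of $\Sigma$. Take $|\xi|<\kappa/4$ such that $\xi+\lambda^{-1}S$ avoids the boundaries of the caps, and let $f_\theta$ be the part of $f$ with frequencies in $\lambda(\theta-\xi)$.

Apply Theorem~\ref{decoupling} to $G(x)=w(x/R)e(\xi\cdot x)f(x/\lambda)$, where $0\neq\widehat w\in C_c^\infty$. For large $R$, the function $G_\theta$ is given by the same formula with $f_\theta$ in place of $f$. Dividing by $R^{d/q}$ and letting $R\to\infty$, we find by periodicity
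\[
\|f\|_{L^q(\T^d)}\lesssim\lambda^{\epsilon/2}\Big(\sum_\theta\|f_\theta\|^2_{L^q(\T^d)}\Big)^{1/2}.
\]
The frequencies of $f_\theta$ lie in a box with $d-1$ sides $O(\sqrt{\lambda\delta})$ and one side $O(1)$, so there are $O((\lambda\delta)^{\frac{d-1}2})$ of them. Interpolating between $L^2$ and $L^\infty$,
\[
\|f_\theta\|_q\lesssim(\lambda\delta)^{\frac{d-1}2(\frac12-\frac1q)}\|f_\theta\|_2=(\lambda\delta)^{1/q}\|f_\theta\|_2.
\]
Since $\sum_\theta\|f_\theta\|_2^2\lesssim\|f\|_2^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\Q$ satisfy~\eqref{weylgeneric} for all $\epsilon>0$.

\medskip\noindent\underline{Step 1: splitting a smooth majorant.}
Fix a smooth $\zeta$ with $\one_{[-3,3]}\le\zeta\le\one_{[-4,4]}$. Let $\eta=\lambda\delta$, let $N\in(\lambda,2\lambda]$ be dyadic, and set
\[
m(k)=e^{-\pi|k|^2/N^2}\zeta\Big(\frac{\Q(k)-\lambda^2}{\eta}\Big)=e^{-\pi|k|^2/N^2}\int_\R\eta\,\widehat\zeta(\eta t)\,e\big(t(\Q(k)-\lambda^2)\big)\,dt.
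\]
Factoring $\Q-\lambda^2$ shows that $\one_{S_{\lambda,\delta}}\lesssim m\le\one_{S_{\lambda,4\delta}}$. By~\eqref{dom} and Lemma~\ref{critical},
\begin{equation}\label{mbounds}
\|P_{\lambda,\delta}\|_{L^2\to L^p}^2\lesssim M_p(m),\qquad M_q(m)\lesssim\lambda^\epsilon(1+\lambda\delta)^{2/q}.
\end{equation}
Write $m=\msmall+\mlarge$ by inserting $\zeta(\lambda t)$ and $1-\zeta(\lambda t)$, respectively, in the integral.

\medskip\noindent\underline{Step 2: small times.}
After the substitution $u=\lambda t$,
\[
|\msmall(k)|\le\delta\,\Big|\int_\R\widehat\zeta(\delta u)\zeta(u)\,e\Big(u\,\frac{\Q(k)-\lambda^2}{\lambda}\Big)\,du\Big|\lesssim\delta\big(1+|\sqrt{\Q(k)}-\lambda|\big)^{-d-1}.
\]
Here we integrated by parts, using that the derivatives of $\widehat\zeta(\delta u)\zeta(u)$ are bounded uniformly in $\delta\le1$. The shells $S_{j,1}$ with $j=1,2,\dots$ cover $\Z^d$, so~\eqref{dom} and~\eqref{sogge} give
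\begin{equation}\label{small}
M_p(\msmall)\lesssim\delta\sum_{j\ge1}\frac{j^{\sigma(p)}}{(1+|j-\lambda|)^{d+1}}\lesssim\delta\lambda^{\sigma(p)}\qquad(q\le p\le\infty).
\end{equation}
The last inequality holds because $j\le\lambda(1+|j-\lambda|)$ and $0\le\sigma(p)\le d-1$.

\medskip\noindent\underline{Step 3: large times.}
Since $\delta\lambda^{\sigma(q)}\le(\lambda\delta)^{2/q}$, the bounds \eqref{mbounds} and~\eqref{small} imply
\[
M_q(\mlarge)\lesssim\lambda^\epsilon(1+\lambda\delta)^{2/q}.
\]
The kernel of $\mlarge(D)$ is $\int\eta\,\widehat\zeta(\eta t)(1-\zeta(\lambda t))e(-t\lambda^2)K_N(t,x)\,dt$. The integrand vanishes for $|t|\le1/N$, and $\eta|\widehat\zeta(\eta t)|\lesssim\eta^{-\epsilon}|t|^{-1-\epsilon}$. By~\eqref{weylgeneric},
\[
M_\infty(\mlarge)\lesssim\eta^{-\epsilon}J_N\lesssim(\lambda/\delta)^\epsilon\lambda^{d/2}.
\]
The Riesz--Thorin theorem now bounds $M_p(\mlarge)$ by the last term of~\eqref{master}. Together with~\eqref{mbounds} and~\eqref{small}, this proves~\eqref{master}.

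\medskip\noindent\underline{Step 4: the range of $\delta$.}
Use~\eqref{master} with a small $\epsilon'$ in place of $\epsilon$. The ratio of its second term to its first is
\[
(\lambda/\delta)^{\epsilon'}(1+\lambda\delta)^{2/p}\delta^{-1}\lambda^{\gamma},\qquad\gamma=1-\frac d2+\frac1p\frac{d(d-3)}{d-1}.
\]
Under~\eqref{range2} this is $\lesssim(\lambda/\delta)^{\epsilon'}\lambda^{-\epsilon}$. The bracket in~\eqref{range1} equals $\gamma+\frac2p$, so under~\eqref{range1} the ratio is $\lesssim(\lambda/\delta)^{\epsilon'}\lambda^{-\epsilon(1-2/p)}$. In both cases $\delta\ge\lambda^{-d}$, so the ratio is bounded if $\epsilon'$ is small enough.
\end{proof}

\section{Two facts from linear algebra}

For $k\in\Z^d$, let $y(k)=(k_1^2,\dots,k_d^2)$, and let $\Lambda_N=\Z^d\cap[-N,N]^d$.

\begin{lem}[Squares near an affine subspace]\label{flat}
Let $V\subset\R^d$ be an affine subspace of dimension $s<d$, and let $N,\rho\ge1$. Then, with a constant depending only on $d$,
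\[
\#\{k\in\Lambda_N:\dist(y(k),V)\le\rho\}\lesssim N^s\rho^{\frac{d-s}2}.
\]
\end{lem}

\begin{proof}
Take a $d\times s$ matrix whose columns span the direction of $V$. After permuting coordinates, its first $s$ rows give an $s\times s$ minor of largest modulus. By Cramer's rule, $V$ is then defined by equations $y_i=\ell_i(y_1,\dots,y_s)$ for $i>s$, where the $\ell_i$ are affine functions whose linear coefficients have modulus at most $1$. (If $s=0$, they are constants.) So $\dist(y(k),V)\le\rho$ implies
\[
|k_i^2-\ell_i(k_1^2,\dots,k_s^2)|\le d\rho\qquad(i>s).
\]
There are $O(N^s)$ choices for $k_1,\dots,k_s$. An interval of length $L$ contains at most $1+\sqrt L$ squares, so each remaining $k_i$ has $O(\rho^{1/2})$ possible values.
\end{proof}

\begin{lem}[Intersections of slabs]\label{slabs}
Let $v_1,\dots,v_r\in\R^d$ be linearly independent, and let $h_j$ be the distance from $v_j$ to the span of $v_1,\dots,v_{j-1}$. For all $c_j\in\R$ and $\eta>0$,
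\[
\mes\{\beta\in\Omega:|\beta\cdot v_j+c_j|\le\eta\text{ for }1\le j\le r\}\lesssim\prod_{j=1}^r\frac\eta{h_j}.
\]
\end{lem}

\begin{proof}
By Gram--Schmidt, there are orthonormal coordinates $z_1,\dots,z_d$ for $\beta$ in which $\beta\cdot v_j$ is $h_jz_j$ plus a combination of $z_1,\dots,z_{j-1}$. For $j\le r$, once $z_1,\dots,z_{j-1}$ are fixed, $z_j$ is confined to an interval of length $2\eta/h_j$. The other coordinates lie in intervals of length $\sqrt d$.
\end{proof}

\section{Proof of Theorem~\ref{thmB} and its corollary}

\subsection{Counting separated tuples}

Fix $1\le r\le d-1$. Given $k^0,\dots,k^r\in\Z^d$ and $1\le j\le r$, let $V_j$ be the affine span of $y(k^0),\dots,y(k^{j-1})$, and let $h_j=\dist(y(k^j),V_j)$. We call the tuple \emph{separated} if $h_j\ge1$ for all $j$; in that case $\dim V_j=j-1$. Let $T(N,\eta)$ be the number of separated tuples in $\Lambda_N^{r+1}$ such that
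\begin{equation}\label{close}
|\Q(k^j)-\Q(k^0)|\le\eta\qquad(1\le j\le r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The first inequality in~\eqref{count} is immediate from $0\le\chi\le1$. Write $n=\#S_{\lambda,\delta}$.

\medskip\noindent\underline{Step 1: a rich shell contains many separated tuples.}
Choose dyadic $N,\eta$ with
\[
S_{\lambda,\delta}\subset\Lambda_N,\qquad2\lambda\le N\lesssim\lambda,\qquad4\lambda\delta\le\eta<8\lambda\delta.
\]
Every tuple of points of $S_{\lambda,\delta}$ satisfies~\eqref{close}. Pick $k^0,\dots,k^r$ in $S_{\lambda,\delta}$ one after another. By Lemma~\ref{flat} with $\rho=1$, the requirement $h_j\ge1$ excludes at most $C_dN^{r-1}$ points at each stage. So either $n\le2C_dN^{r-1}$, or there are at least $n/2$ choices at each stage. In both cases,
\begin{equation}\label{greedy}
n\lesssim N^{r-1}+T(N,\eta)^{\frac1{r+1}}.
\end{equation}

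\medskip\noindent\underline{Step 2: there are few separated tuples on average.}
Here $N\ge2$ and $\eta>0$ are arbitrary. The difference $\Q(k^j)-\Q(k^0)$ is $\beta\cdot(y(k^j)-y(k^0))$ plus a quantity independent of $\beta$. By Lemma~\ref{slabs},
\[
\int_\Omega T(N,\eta)\,d\beta\lesssim\sum_{\substack{(k^0,\dots,k^r)\in\Lambda_N^{r+1}\\\text{separated}}}\frac{\eta^r}{h_1\cdots h_r}.
\]
Fix $k^0,\dots,k^{j-1}$, and sort the $k^j\in\Lambda_N$ by the dyadic size $\rho$ of $h_j\le\sqrt d\,N^2$. Lemma~\ref{flat} gives
\[
\sum_{k^j:\,h_j\ge1}\frac1{h_j}\lesssim\sum_{\substack{1\le\rho\le\sqrt dN^2\\\text{dyadic}}}N^{j-1}\rho^{\frac{d-j-1}2}\lesssim N^{d-2}\log N,
\]
since $j\le d-1$ makes the exponent of $\rho$ nonnegative. Summing successively over $k^r,\dots,k^1$, and finally over the $O(N^d)$ values of $k^0$, we obtain
\begin{equation}\label{firstmoment}
\int_\Omega T(N,\eta)\,d\beta\lesssim N^d(\eta N^{d-2}\log N)^r.
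\end{equation}

\medskip\noindent\underline{Step 3: conclusion.}
Consider the dyadic pairs $(N,\eta)$ with $N\ge2$ and $N^{-2d}\le\eta\le4N$; there are $O(\log N)$ of them for each $N$. Let $0<\epsilon\le1$. Since $\sum_NN^{-\epsilon}(\log N)^{r+1}<\infty$, the bound~\eqref{firstmoment} and Lemma~\ref{summation} show that, for generic $\Q$ and all these pairs,
\[
T(N,\eta)\lesssim N^{d+\epsilon}(\eta N^{d-2})^r.
\]
If $\delta\ge\lambda^{-2d}$, the pair chosen in Step 1 is among them, and~\eqref{greedy} gives~\eqref{count}. At $\delta=\lambda^{-2d}$ the right side of~\eqref{count} is $O(\lambda^{r-1})$. Since $n$ is nondecreasing in $\delta$, smaller values of $\delta$ are covered as well.
\end{proof}

\subsection{Recovering the earlier bounds}

\begin{proof}[Proof of Corollary~\ref{corC}]
Part (i) is~\eqref{count} with $r=1$.

For (ii), write $n=\#S_{\lambda,\delta}$ and $X=\delta\lambda^{d-1}$. Setting $s=r+1$, we have
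\[
\delta^{s-1}\lambda^{-s^2+(b+d)s+1-b}=\lambda^dX^r\lambda^{r(b-1-r)}=:E_r.
\]
The unit cubes centred on $S_{\lambda,\delta}$ lie in a shell of width $O(1)$, so $n\le C\lambda^{d-1}$ for some $C$. By Theorem~\ref{thmB}, we may enlarge $C$ so that, for $1\le r\le d-1$,
\[
n>C\lambda^{r-1}\qquad\Longrightarrow\qquad n^{r+1}\lesssim\lambda^{d+\epsilon}X^r.
\]
The right-hand inequality is also true, trivially, for $r=0$. Let $r\ge0$ be the least integer such that $n\le C\lambda^r$ or $r=b-1$. Then $r\le\min(b,d)-1$, and minimality gives $n^{r+1}\lesssim\lambda^{d+\epsilon}X^r$. In either case of the definition of $r$, we also have $n^{b-1-r}\lesssim\lambda^{r(b-1-r)}$. Multiplying,
\begin{equation}\label{Er}
n^b\lesssim\lambda^\epsilon\max_{0\le r\le\min(b,d)-1}E_r,
\end{equation}
which implies (ii).

For (iii), take $b=d+1-a$ if $a<d$, and $b=d+1+a$ otherwise. Let $r_*=\min(b-1,d)$. For $r<r_*$,
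\[
E_{r+1}/E_r=\delta\lambda^{b+d-3-2r}\ge\delta\lambda^{|b-d-1|}=\delta\lambda^a\ge1,
\]
so~\eqref{Er} gives $n\lesssim\lambda^\epsilon E_{r_*}^{1/b}$. Finally, $E_{r_*}$ equals $\delta^{b-1}\lambda^{b(d-1)+1}$ if $a<d$, and $\delta^d\lambda^{d(b-1)}$ if $a\ge d$. These are the stated bounds.
\end{proof}

\appendix

\section{From averages to generic bounds}

We used the following form of the Borel--Cantelli lemma.

\begin{lem}\label{summation}
Let $(F_\nu)$ be a countable family of nonnegative Borel functions of the symmetric matrix $B$. Suppose that $\sum_\nu\int_\Omega F_\nu\,d\beta<\infty$ for every choice of the off-diagonal entries and every unit cube $\Omega$. Then $\sup_\nu F_\nu<\infty$ for generic $\Q$.
\end{lem}

\begin{proof}
The set $E=\{B:\sum_\nu F_\nu(B)=\infty\}$ is Borel. For fixed off-diagonal entries, it meets every unit cube of diagonals in a null set, by Tonelli's theorem.
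\end{proof}

\end{document}
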